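# The canonical base property in separably closed and differentially closed fields of positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that separably closed fields of finite imperfection degree have the canonical base property, a problem left open by Pillay–Ziegler and by Chatzidakis. For thin types we prove this property and Zilber's dichotomy directly, without Zariski geometries. That proof works in every imperfection degree, in $\mathrm{DCF}_p$, and in fields with several free derivations. We also show that every strongly minimal set interpretable in $\mathrm{DCF}_p$ is locally modular.

## 1. Introduction

Let $T$ be one of the following stable theories of fields of characteristic $p>0$:

- $\mathrm{SCF}_{p,e}$, separably closed fields of imperfection degree $e$, where $1\le e\le\infty$;
- $\mathrm{DCF}_p^d$, existentially closed fields with $d\geq1$ derivations, not required to commute. For $d=1$ this is $\mathrm{DCF}_p$.

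Let $K$ be a large saturated model and put $k=\bigcap_nK^{p^n}$. A type $\operatorname{tp}(a/M)$ over a model is *thin* if it has finite U-rank and the field $\operatorname{acl}(Ma)$ has finite transcendence degree over $M$. A stationary type is thin if its nonforking extension to a model is thin.

### Previous results

Pillay and Ziegler [PZ] proved the canonical base property (CBP) for differential and difference fields of characteristic zero, using jet spaces. It implies Zilber's dichotomy for these theories. Moosa and Scanlon [MS] extended it to finite-dimensional types in fields with free operators of characteristic zero. Chatzidakis [Ch] proved it for difference fields of positive characteristic. It fails in some $\aleph_1$-categorical theories [HPP].

In $\mathrm{SCF}_{p,e}$ with $e<\infty$, every non-locally modular minimal type is nonorthogonal to $k$. Hrushovski [Hr] proved this for thin types and Delon [De2] in general, both through Zariski geometries [HZ].

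The CBP was known there only for *very thin* types, which satisfy an extra separability condition [PZ]. This condition can fail for types analysable in $k$ [PZ] and for thin minimal types [BK]. The general problem is raised in [Ch, end of §2]. Benoist, Bouscaren and Pillay [BBP, §1] record as open whether the jet method can be made to work in characteristic $p$.

For $\mathrm{DCF}_p$, geometrically trivial strongly minimal sets are constructed in [KLM]. Zilber's trichotomy is listed as unknown in [BHKK, §5.1] and at the end of [GK].

### New results

**Theorem A.** *Let $a$ be a tuple from $K$ with $\operatorname{stp}(a/X)$ thin, and let $c=\operatorname{Cb}(\operatorname{stp}(a/X'))$ for some $X'\supseteq X$. Then the type of $c$ over $\operatorname{acl}^{eq}(Xa)\cap\operatorname{acl}^{eq}(Xc)$ is almost $k$-internal. In particular, so is $\operatorname{stp}(c/Xa)$. Every thin minimal type is locally modular or nonorthogonal to $k$.*

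**Theorem B.** *In $\mathrm{SCF}_{p,e}$ with $e<\infty$, the conclusion of Theorem A holds for all types of finite U-rank.*

**Theorem C.** *In $\mathrm{DCF}_p$, with imaginaries allowed:*

1. *Every non-locally modular minimal type over a model $M$ is interalgebraic with the type of a field tuple $a$ such that $\operatorname{acl}(Ma)=M\cdot\operatorname{acl}(Ma)^p$.*
2. *Every strongly minimal set is locally modular, and every type of finite Morley rank is one-based.*

Only Theorem B uses the Hrushovski–Delon dichotomy. Theorem A also covers the local free operators of [BHKK] over a perfect base field (Remark 6.2).

Two cases are not settled here. One is the dichotomy for non-thin types in infinite imperfection degree; in $\mathrm{DCF}_p$ only non-thin types as in Theorem C(1) remain. The other is the Frobenius-twisted operators of [GK].

The dichotomy uses the Pillay–Ziegler jet argument, with the new observation that minimality forces the jets to determine the type. The main new tool for the CBP is a bound on inseparability (Proposition 3.1). It lets us differentiate families of torsors with respect to parameters in a perfect field. The reduction to types analysable in $k$ is due to Chatzidakis.

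## 2. Types of finite rank

We use standard stability theory [Pi], and write $\downarrow$ for independence. The letters $q,Q$ denote powers of $p$, and $LN$ denotes a compositum. Except in Section 3, $M$ is a small model. The closures acl and dcl are taken in the field sort.

Call a subfield $L\supseteq M$ *closed* if $K/L$ is separable and $L$ is closed under the derivations, if there are any. The following facts are standard [De1, Wo, BHKK].

- The closed subfields are the dcl-closed sets containing $M$. For closed $L$ we have $\operatorname{acl}(L)=L^{sep}$. An $M$-isomorphism of closed (differential) subfields is elementary.
- In $\mathrm{DCF}_p^d$, a differential subfield $L\supseteq M$ is closed if and only if its field of constants is $L^p$. Every small differential field extension of a closed $L$ embeds in $K$ over $L$.

Call $L\supseteq N$ *relatively perfect* over $N$ if $L=NL^p$, equivalently $\Omega_{L/N}=0$. If $N$ is closed, then so is any such $L\subseteq K$, because a $p$-basis of $N$ is one of $L$. Any closed field between $N$ and $L$ is again relatively perfect over $N$, because separable extensions induce injections on differentials.

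**Lemma 2.1.** *Suppose $U(a/M)$ is finite, and put $L=\operatorname{acl}(Ma)$.*

1. *In $\mathrm{SCF}_{p,e}$, $L$ is relatively perfect over $M$. In $\mathrm{DCF}_p$, each element of $L$ generates a differential field of finite transcendence degree over $M$.*
2. *If $L_0\subseteq L$ and $N$ are closed, then $NL_0$ is closed.*
3. *Let $M\subseteq N_0\subseteq N$ be acl-closed. Then $\operatorname{tp}(a/N_0)$ is stationary, and $a\downarrow_{N_0}N$ if and only if $N_0L$ and $N$ are linearly disjoint over $N_0$.*
4. *Every element of $\operatorname{acl}^{eq}(Ma)$ is interalgebraic over $M$ with a field tuple. Every element of $\operatorname{dcl}^{eq}(Ma)$ is interdefinable over $M$ with one.*

*Proof.* Call $z$ *free* over a closed field $N$ if $z\notin NK^p$ (for SCF), or if its iterated derivatives $\delta_wz$, indexed by all words $w$, are algebraically independent over $N$ (for DCF).

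The (differential) field generated over $N$ by a free element is closed. This is clear for SCF. For DCF, put $\partial_w=\partial/\partial(\delta_wz)$, so that $[\partial_{1w},\delta_1]=\partial_w$. If $f\in N\langle z\rangle$ is constant, this identity shows that there is no longest $w$ with $\partial_wf\ne0$. Hence $f\in N\cdot N\langle z\rangle^p\cap K^p=N\langle z\rangle^p$.

Thus all free elements have the same type over $N$. Over a model this type is translation invariant, so it is the generic type of $(K,+)$. Its U-rank is infinite, because of the chain $K\supset K^p\supset\cdots$.

(1) No $z\in L$ is free over $M$. For SCF this gives $L=L\cap MK^p=ML^p$. For $\mathrm{DCF}_p$, take an irreducible relation $P(z,\delta z,\dots,\delta^nz)=0$ over $M$ with $n$ minimal. By separability there is a largest $m$ with $\partial_mP\ne0$. If $m<n$, then $\delta P$ has order at most $n$, so $\delta P=RP$ for some $R$. Applying $\partial_{m+1}$ gives $P\mid\partial_mP$, which is impossible. So $m=n$ and $M\langle z\rangle=M(z,\dots,\delta^nz)$.

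(2) For SCF, $NL_0$ is relatively perfect over $N$. For DCF, suppose $NL_0$ has a constant $u$ which is not a $p$-th power in it. Adjoin $u^{1/p}$, with new differential indeterminates as its derivatives, and embed the result in $K$ over $N$. The image $L_0'$ of $L_0$ is closed, so $L_0'\equiv_ML_0$. Its finite tuples therefore have finite rank, yet $\operatorname{dcl}(NL_0')$ contains an element free over $N$. This is a contradiction.

(3) Consider the ideal of polynomial relations of a global nonforking extension of $\operatorname{tp}(L/N_0)$. Its field of definition lies in $\operatorname{acl}^{eq}(N_0)\cap K=N_0$. So independence implies linear disjointness. Conversely, linear disjointness determines the (differential) field $NL$ over $N$, and by (2) this determines the type.

(4) Let $i\in\operatorname{acl}^{eq}(Ma)$ and $N_0=\operatorname{acl}^{eq}(Mi)\cap K$. The global nonforking extension of $\operatorname{stp}(L/Mi)$ has its ideal defined over $N_0$. By (3), $a\downarrow_{N_0}i$, so $i\in\operatorname{acl}^{eq}(N_0)$. If $i\in\operatorname{dcl}^{eq}(Ma)$, stationarity gives $i\in\operatorname{dcl}^{eq}(N_0)$. Now use the fact that fields code finite sets of tuples. ∎

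In particular, thinness passes to extensions of types, to finite tuples of realizations, and to elements of their algebraic closure.

**Lemma 2.2.** *An acl-closed $N\supseteq M$ is linearly disjoint from $k$ over $N\cap k$. The field $k$ is a stably embedded pure algebraically closed field, and $N\downarrow_{M(N\cap k)}k$.*

*Proof.* For each $Q$, the fields $N$ and $K^Q$ are linearly disjoint over $N^Q$. So a normalized minimal $N$-linear relation among elements of $k$ has coefficients in $\bigcap_QN^Q=N\cap k$. For a tuple $\kappa$ from $k$, the field $N(\kappa^{1/p^\infty})$ is relatively perfect over $N$, hence closed. Thus $\operatorname{tp}(\kappa/N)$ is determined by the field type of $\kappa$ over $N\cap k$. The last claim follows from Lemma 2.1(3). ∎

The next lemma is a standard argument, valid in any stable theory with imaginaries.

**Lemma 2.3.** *Let $A,B$ be algebraically closed sets, $C=A\cap B$, and $A=\operatorname{acl}^{eq}(Cx)$ with $U(x/C)$ finite. Let $H$ be the group generated by the automorphisms fixing $A$ and those fixing $B$. For any small $X,X'$ there is $\tau\in H$ with $\tau X\downarrow_CX'$.*

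*Proof.* Assume $X'\supseteq A\cup B$ is algebraically closed. Choose $\tau_1\in H$ maximizing $U(y/X')$, where $y=\tau_1x$. Take $\sigma$ fixing $A$ with $\sigma y\downarrow_AX'$. Then $U(y/A)=U(\sigma y/X')\le U(y/X')$, so $y\downarrow_AX'$. Likewise $y\downarrow_BX'$. Hence $\operatorname{Cb}(y/X')\subseteq C$, and $\tau_1A\downarrow_CX'$.

Now choose $\tau_2$ fixing $\tau_1A$ with $\tau_2\tau_1X\downarrow_{\tau_1A}X'$. Then $\tau_2\in H$, and $\tau=\tau_2\tau_1$ works. ∎

We also use an elementary observation.

**(∗)** *Let $R_1\supseteq R_2\supseteq\cdots$ be subfields of a field, with intersection $R$. For large $n$, the $R_n$-linear relations on a given finite tuple are spanned by its $R$-linear relations.*

Indeed, once the dimension of the span has stabilized, a basis chosen from the tuple remains a basis, and coordinates in that basis do not change.

## 3. Two results on fields

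In this section $C\subseteq\Lambda$ are algebraically closed fields of characteristic $p$. We fix algebraically closed subfields $A,B\subseteq\Lambda$ with $A\cap B=C$, both of finite transcendence degree over $C$.

**Proposition 3.1 (bounded inseparability).** *Let $E\subseteq\Lambda$ be finitely generated over $C$, with $A,B\subseteq E^{alg}$, and put $S=E^{sep}$. Then $SA\cap SB\subseteq S^{1/q}$ for some $q$.*

*Proof.* We may assume $E\neq C$. After a finite separable extension of $E$, the fields $A$ and $B$ are algebraic over $E_A=E\cap A$ and $E_B=E\cap B$. Since $S$ and $E^{perf}$ are linearly disjoint over $E$,
$$SA\cap SB=S\cdot\bigl(EE_A^{perf}\cap EE_B^{perf}\bigr).$$
So it suffices to bound the inseparability exponents of the elements of $EE_A^{perf}\cap EE_B^{perf}$.

*A valuation.* Apply Lemma 2.3 in $\mathrm{ACF}_p$. It gives automorphisms $\tau_1,\dots,\tau_n$ of a large algebraically closed field, each fixing $A$ or $B$, such that $\tau_1\cdots\tau_n(E)$ is free from $E$ over $C$. Put $E_j=E_A$ or $E_j=E_B$ accordingly, and
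$$R=(E\otimes_{E_1}E\otimes_{E_2}\cdots\otimes_{E_n}E)_{red}.$$
Each $E_j$ is algebraically closed in $E$, so $E$ is geometrically irreducible over $E_j$. Hence $R$ is a domain, essentially of finite type over $C$.

For $0\le j\le n$, write $x^{(j)}$ for the image of $x\in E$ in the $j$-th factor. The homomorphism $x^{(j)}\mapsto\tau_1\cdots\tau_j(x)$ shows that $E^{(0)}\otimes_CE^{(n)}$ embeds in $R$. Let $E'$ be the fraction field of this subring.

Let $\mathfrak m$ be the kernel of the multiplication map $R\to E$. Using the normalized blow-up of $\mathfrak m$, choose an integer-valued divisorial valuation $w$ dominating $R_{\mathfrak m}$. Its restriction to $E'$ is nontrivial, hence divisorial by Abhyankar's inequality. Write $w|_{E'}=mv$ with $v$ normalized, and let $V$ be the valuation ring of $v$. Then $\Omega_{V/C}$ is free of rank $2t$, where $t=\operatorname{trdeg}(E/C)$.

For a separating transcendence basis $x_1,\dots,x_t$ of $E/C$, let $r$ be the order of vanishing at $v$ of the nonzero form
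$$\omega=dx_1^{(0)}\wedge\dots\wedge dx_t^{(0)}\wedge dx_1^{(n)}\wedge\dots\wedge dx_t^{(n)}.$$
Changing the basis multiplies $\omega$ by nonzero elements of $E^{(0)}$ and $E^{(n)}$, which are units of $V$. So $r$ does not depend on the basis.

*The bound.* Let $z\in EE_A^{perf}\cap EE_B^{perf}$ with $z\notin E$. Let $Q$ be minimal with $\varphi=z^Q\in E$.

For large $Q'$, the element $\psi=z^{Q'}$ lies in $E^{Q'}E_j$ for every $j$. Writing $\psi=\sum_le_ly_l^{Q'}$ with $e_l\in E_j$ and $y_l\in E$, we get
$$\psi^{(j)}-\psi^{(j-1)}=\sum_le_l^{(j)}\bigl(y_l^{(j)}-y_l^{(j-1)}\bigr)^{Q'}\in\mathfrak m^{Q'}.$$
Summing over $j$ gives $w(\psi^{(n)}-\psi^{(0)})\ge Q'$. Therefore $w(\varphi^{(n)}-\varphi^{(0)})\ge Q$.

On the other hand $\varphi\notin E^p$, so we may take $x_1=\varphi$. In $\omega$ we can then replace $d\varphi^{(n)}$ by $d(\varphi^{(n)}-\varphi^{(0)})$. Hence $r\ge v(\varphi^{(n)}-\varphi^{(0)})-1$, and $Q\le m(r+1)$. ∎

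Now let $M\supseteq C$ be any field linearly disjoint from $\Lambda$ over $C$. For subfields $C\subseteq R\subseteq\Lambda$ put $F_R=(MR)^{sep}$, and put $F=F_\Lambda$. Let $I$ be a set, and let $D:F\to F^I$ be a $\Lambda$-linear map with $D(F_R)\subseteq F_R^I$ for all $R$. The case $M=C$, $D=0$ is allowed.

**Proposition 3.2.** *Let $\xi$ lie in the $\Lambda$-span of $F_A^I$ and $\eta$ in the $\Lambda$-span of $F_B^I$, with $\xi-\eta\in D(F)$. Then there is a $\Lambda$-subspace $W\subseteq F^I$ such that:*

- *$W$ contains $\xi$ and $D(F)$, and $W/D(F)$ has countable dimension;*
- *$W$ is invariant under every automorphism of $F$ which preserves $\Lambda$ and $D(F)$ and fixes $F_A$ or $F_B$ pointwise.*

*Proof.* Let $R$ be separably closed. Then $F_R/R$ is regular and free from $\Lambda$, hence linearly disjoint from $\Lambda$ over $R$. Suppose $\zeta=\sum\lambda_j\zeta_j$, with $\zeta_j\in F_R^I$ and with $\lambda_j\in\Lambda$ linearly independent over $R$. Then
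$$[\zeta]_R:=\operatorname{span}_\Lambda(\zeta_j)$$
is the smallest subspace which contains $\zeta$ and is spanned by vectors in $F_R^I$. In particular $[\zeta]_{R'}\subseteq[\zeta]_R$ when $R\subseteq R'$.

Below, $S$ and $S'$ denote separable closures of finitely generated extensions of $C$ in $\Lambda$. Call $\zeta$ *bounded* if $\zeta\in F_S^I$ for some $S$. Since $[S:S^q]$ is finite and $F_S=F_{S^q}S$, we can define
$$J_S(\zeta)=\bigcup_q[\zeta]_{S^q}.$$
This increasing union has countable dimension. It plays the role of the span of all derivatives of $\zeta$ with respect to the parameters in $S$.

*Step 1: $J_S(\zeta)$ does not depend on $S$.* Let $S\subseteq S'$. For large $q_0$, the field $S''=S'S_1$ is separable over $S_1=S^{1/q_0}$. A basis of $S_1$ over $S_1^q$ is then independent over $(S'')^q$, so $J_{S''}=J_{S_1}$. Clearly $J_{S_1}=J_S$, and $J_{S''}\subseteq J_{S'}\subseteq J_S$. So all these spaces agree.

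Write $J(\zeta)$ for the common value. We have $J(\tau\zeta)=\tau J(\zeta)$ for every automorphism $\tau$ fixing $M$ and preserving $\Lambda$. By minimality of $[\,\cdot\,]_R$, we also have $J(\sum\lambda_i\zeta_i)\subseteq\sum J(\zeta_i)$ for bounded $\zeta_i$. Finally, $J(Df)\subseteq D(F)$ for $f\in F$: expand $f\in F_S$ in a basis of $S$ over $S^q$ and apply $D$.

*Step 2: $\xi$ and $\eta$ are bounded.* Write $\xi=\sum\ell_i\xi_i$ with $\xi_i\in F_A^I$ and with the $\ell_i$ linearly independent over $A$. Write $\eta=\sum m_j\eta_j$ similarly, and $\xi-\eta=Df$. Choose $S$ containing the $\ell_i$ and $m_j$, with $f\in F_S$ and $A,B\subseteq S^{alg}$. Every entry of $\xi$ and $\eta$ lies in
$$F_SA\cap F_SB=F_S\cdot(SA\cap SB),$$
where the equality holds by linear disjointness. By Proposition 3.1 this field lies in some $F_{S^{1/q}}$.

*Step 3: invariance.* Enlarge $S$ so that $\xi\in F_S^I$. The field $AS$ is the separable closure of a finitely generated extension of $A$, so $\bigcap_qAS^q=A$. By (∗), the $\ell_i$ are independent over $AS^q$ for large $q$. For such $q$,
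$$\operatorname{span}_\Lambda(\xi_i)=[\xi]_{AS^q}\subseteq[\xi]_{S^q}.$$
So each $\xi_i$ is bounded. Enlarge $S$ again so that all $\xi_i\in F_S^I$. The same inclusion then gives $[\xi_i]_{S^q}\subseteq[\xi]_{S^q}$ for large $q$. Hence $J(\xi)=\sum_iJ(\xi_i)$, which is invariant under the automorphisms fixing $F_A$. Likewise $J(\eta)$ is invariant under those fixing $F_B$. Take
$$W=J(\xi)+D(F)=J(\eta)+D(F).\qquad∎$$

## 4. The dichotomy

Let $r$ be a non-locally modular minimal type of a field tuple over $M$. By [Pi, Ch. 2, §2] there is a pair $a=(x,y)$ of realizations of $r$, and a rank one extension of $\operatorname{tp}(a/M)$ whose canonical base $c$ satisfies $U(c/M)\ge2$. Let $a$ realize this extension. By Lemma 2.1(4) we may treat $c$ as a field tuple. Put
$$A=\operatorname{acl}(Ma),\qquad N=\operatorname{acl}(Mc).$$
Then
$$U(a/M)=2,\qquad U(a/N)=1,\qquad A\cap N=M.\tag{4.1}$$
For the last equality, suppose $A\cap N\neq M$. Then $a\downarrow_{A\cap N}N$, so $N\subseteq A$ and $U(c/M)=1$, a contradiction. Note also that $N$ lies in the algebraic closure of $M$ and finitely many realizations of $r$.

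### Relatively perfect types

For each $Q$ fix a basis $(b_{Q,\beta})_\beta$ of $M$ over $M^Q$, with $b_{Q,0}=1$. It is also a basis of $MK^Q$ over $K^Q$. Put $K_M=\bigcap_QMK^Q$. Each $z\in K_M$ has unique finite expansions
$$z=\sum_\beta b_{Q,\beta}\,z_{Q,\beta},\qquad z_{Q,\beta}\in K^Q.$$
We call the $z_{Q,\beta}$ its *$Q$-components*. A field of the form $MR$ with $R\subseteq K^Q$ contains the $Q$-components of its elements.

Call a field $R\supseteq M$ *stratified* if $R=M(R\cap K^Q)$ for all $Q$. Then $(b_{Q,\beta})_\beta$ is a basis of $R$ over $R\cap K^Q$, so
$$R\text{ and }K^Q\text{ are linearly disjoint over }R\cap K^Q.\tag{4.2}$$
Relatively perfect extensions of $M$ are stratified. If $R$ and $R'$ are stratified, so are $RR'$ and $MR^q$.

**Proposition 4.1.** *If $r$ is thin and $\operatorname{acl}(Mx)$ is relatively perfect over $M$, then $r$ is nonorthogonal to $k$.*

*Proof.* Both $A$ and $N$ are relatively perfect over $M$. Enlarge $a$ inside $A$ so that it contains a transcendence basis of $A/M$. Let $E_Q$ be generated over $M$ by the $Q$-components of $a$. These finitely generated fields increase with $Q$, and their union $E\subseteq A$ is stratified. Since $E/M$ is separable of finite transcendence degree, each $[E:ME^q]$ is finite. Put $P=NE$.

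*Step 1: $P\ne NP^p$.* Otherwise $a\in NE_Q^p$ for some $Q$. The field $NE_Q^p$ is generated over $M$ by elements of $K^Q$, so it contains the $Q$-components of $a$. Thus $NE_Q=NE_Q^p$. A finitely generated extension with this property is separable algebraic, contradicting $U(a/N)=1$.

*Step 2: the field $P_\infty=\bigcap_qNP^q$ equals $N$.* Since $NP^{pq}=M(NP^q)^p$, the $p$-components of an element of $P_\infty$ lie in $(NP^q)^p$ for every $q$. Hence $P_\infty=MP_\infty^p$, and $P_\infty$ is closed.

If $P_\infty\ne N$, then $U(a/N)=1$ gives $P\subseteq\operatorname{acl}(P_\infty)=P_\infty^{sep}$. Then $P=P_\infty P^p=NP^p$, contradicting Step 1.

*Step 3: trivializing the jets.* Fix $q$ and a basis $e$ of $E$ over $ME^q$, written as a column of length $m$. Let $V_q\subseteq K^m$ be the $K$-span of the row vectors which are $NE^q$-linear relations on $e$.

For each $Q$ choose another basis $e_Q$, with entries in $E\cap K^Q$, and write $e=h_Qe_Q$ with $h_Q\in\mathrm{GL}_m(ME^q)$. By (4.2) for $NE^q$, the space $V_qh_Q$ is defined over $K^Q$. By (4.2) for $ME^q$, we have $h_Q^{-1}h_{Q'}\in\mathrm{GL}_m(K^Q)$ whenever $Q'\ge Q$.

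The conditions $h_Q^{-1}h\in\mathrm{GL}_m(K^Q)$, for all $Q$, therefore form a consistent partial type over $A$. For any solution $h$, the space $V_qh$ is defined over every $K^Q$, hence over $k$. Choose a solution for each $q$, so that the whole family $\bar h$ satisfies $\bar h\downarrow_AN$. Every $V_q$ is then defined over $A(\bar h)k$.

*Step 4.* Let $f$ be a finite tuple from $E$, and let $V$ be the $K$-span of its $N$-linear relations. By Step 2 and (∗), $V$ is also the span of its $NE^q$-linear relations for some $q$. Write $f=ge$, with $g$ a matrix over $ME^q$. Then $V=\{\lambda:\lambda g\in V_q\}$. So the field of definition of $V$ lies in $N\cap A(\bar h)k$.

Suppose $r$ is orthogonal to $k$. Then $N\downarrow_{A\bar h}k$, hence $N\downarrow_A\bar hk$. So every such $V$ is defined over $N\cap A=M$, which means that $E$ and $N$ are linearly disjoint over $M$. Since $A/E$ is algebraic and $N/M$ is regular, the same holds for $A$ and $N$. Lemma 2.1(3) gives $a\downarrow_MN$, contradicting (4.1). ∎

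### The other types

Let $T=\mathrm{DCF}_p^d$, and let $\mathcal D$ be the closure of $\{\delta_1,\dots,\delta_d\}$ under brackets and $p$-th powers. Write $\Omega_K=\Omega_{K/\mathbb F_p}$.

**Lemma 4.2.** *The evaluation map $\operatorname{ev}:\Omega_K\to K^{\mathcal D}$ is injective.*

*Proof.* This is the argument of Jacobson's Galois theory. By the formulas of Jacobson and Hochschild, the $K$-span $\mathfrak g$ of $\mathcal D$ is closed under brackets and $p$-th powers. We show by induction that any $p$-independent $x_1,\dots,x_n$ have dual derivations $\theta_1,\dots,\theta_n\in\mathfrak g$.

Given these, let $\mathfrak g_0\subseteq\mathfrak g$ be the annihilator of $x_1,\dots,x_n$, and let $R$ be its field of constants. The elements $[\theta_i,\theta_j]$ and $\theta_i^p$, and the sets $[\theta_i,\mathfrak g_0]$, lie in $\mathfrak g_0$. So the $\theta_i$ act on $R$ as commuting operators with $\theta_i^p=0$ and common kernel $K^p$. Hence $[R:K^p]\le p^n$ and $R=K^p(x_1,\dots,x_n)$. Thus $\mathfrak g_0$ does not kill any further $p$-independent element, which gives the inductive step. ∎

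**Proposition 4.3.** *Suppose each element of $\operatorname{acl}(Mx)$ generates a differential field of finite transcendence degree over $M$. Then $\operatorname{acl}(Mx)$ is relatively perfect over $M$.*

*Proof.* For closed $L$, let $\Omega(L)$ be the image of the injection $K\otimes_L\Omega_{L/M}\to\Omega_{K/M}$. By Lemma 2.1(2) and (3), fields of finite rank which are independent over $M$ give subspaces whose sum is direct.

Suppose the conclusion fails. We may assume $y\in\operatorname{acl}(Nx)$. Choose $z\in\operatorname{acl}(My)$ with $dz\ne0$ in $\Omega_{K/M}$. Since $z$ is separable algebraic over $N\cdot\operatorname{acl}(Mx)$, there is an identity in $\Omega_K$,
$$\omega:=dz-\sum_i\ell_i\,dx_i=\sum_jm_j\,dn_j,$$
with $x_i\in\operatorname{acl}(Mx)$, $n_j\in N$ and $\ell_i,m_j\in K$. As $x\downarrow_My$, the image of $\omega$ in $\Omega_{K/M}$ is a nonzero element of $\Omega(A)$.

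Let $A_0\subseteq A$ be the differential field generated over $M$ by $z$ and the $x_i$, and let $N_0\subseteq N$ be generated by the $n_j$. By the hypothesis and Lemma 2.1(2), both have finite transcendence degree over $M$. By (4.1), $A_0^{alg}\cap N_0^{alg}=M^{alg}$.

The vector $\operatorname{ev}(\omega)$ lies in the $K$-span of $A_0^{\mathcal D}$ and in that of $N_0^{\mathcal D}$. Apply Proposition 3.2 with $\Lambda=K^{alg}$, both base fields equal to $M^{alg}$, and $D=0$. Let $H$ be generated by $\operatorname{Aut}(K/A)$ and $\operatorname{Aut}(K/N)$. We find that the $H$-orbit of $\operatorname{ev}(\omega)$ spans a space of countable dimension. By Lemma 4.2, so does the $H$-orbit of $\omega$.

But Lemmas 2.1(4) and 2.3 give $\tau_\alpha\in H$, for $\alpha<\aleph_1$, such that the fields $\tau_\alpha A$ are independent over $M$. The forms $\tau_\alpha\omega$ are then linearly independent, a contradiction. ∎

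Lemma 2.1(1) and Propositions 4.1 and 4.3 now give, for all our theories:

**Corollary 4.4.** *Every non-locally modular thin minimal type is nonorthogonal to $k$.*

## 5. Types analysable in $k$

In this section $M$ is $\aleph_1$-saturated. Put $k_0=M\cap k$. For $k_0\subseteq R\subseteq k$ put $F_R=(MR)^{sep}$, and put $F=F_k$. Let $\Gamma=\operatorname{Aut}(K/\operatorname{acl}^{eq}(Mk))$. It is a normal subgroup of $\operatorname{Aut}(K/M)$. Write $\Gamma_X$ for the pointwise stabilizer of $X$ in $\Gamma$.

By Lemma 2.2, the type of a small tuple over $\operatorname{acl}^{eq}(Mk)$ is determined by its restriction to a small subset. The usual back-and-forth argument shows that tuples with the same such type are $\Gamma$-conjugate. Hence, for small $X$, the $\Gamma_X$-orbits are type-definable.

Let $I=\{(Q,\beta):\beta\ne0\}$ and define
$$D:K_M\to K^I,\qquad Dz=(z_{Q,\beta})_{(Q,\beta)\in I}.$$
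This map is $k$-linear, has kernel $k$, and commutes with $\operatorname{Aut}(K/M)$. Each $F_R$ is stratified, since $F_R=MR\cdot F_R^Q$. So $D(F_R)\subseteq F_R^I$.

Let $C$ be an algebraically closed field with $k_0\subseteq C\subseteq k$, of finite transcendence degree over $k_0$. Call a finite tuple $u$ *principal over $C$* if $u\downarrow_{F_C}k$ and the set $Y$ of realizations of $\operatorname{tp}(u/F_C)$ lies in $\operatorname{dcl}(F_Cuk)$. Then $u$ has finite rank over $M$, and $\Gamma$ is transitive on $Y$.

**Lemma 5.1.** *Let $u$ be principal over $C$.*

1. *There is a connected algebraic group $G$ over $C$ and a simply transitive right action of $G(k)$ on $Y$, relatively definable over $F_C$. The rule $\sigma u=u\cdot\rho(\sigma)$ defines a surjective homomorphism $\rho:\Gamma\to G(k)$.*
2. *For every homomorphism $\chi:G\to\mathbb G_a$ over $C$, there is $z\in K_M$ with $Dz\in F_C^I$ and $\sigma z=z+\chi(\rho(\sigma))$ for all $\sigma\in\Gamma$.*
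3. *If $X$ is small and $X\downarrow_MCu$, then $\rho(\Gamma_X)=G(k)$.*

*Proof.* (1) This is the binding group construction. There is an $F_C$-definable function $f$ such that all $y,y'\in Y$ satisfy $y'=f(y,\kappa)$ for some tuple $\kappa$ from $k$. Indeed, one function works for independent pairs, and any pair can be joined through an independent third point.

By transitivity of $\Gamma$, neither the set $\{\kappa:f(y,\kappa)\in Y\}$ nor the relation $f(y,\kappa)=f(y,\kappa')$ depends on $y$. By Lemma 2.2, the quotient is type-definable over $C$ in the pure field $k$. Composition makes it a group acting simply transitively on $Y$. A type-definable group in an algebraically closed field is definably isomorphic to an algebraic group. It is connected because $\operatorname{tp}(u/F_C)$ is stationary.

(2) Put $L_y=\operatorname{dcl}(F_Cy)$. If $y$ and $y'=yg$ are independent over $F_C$, then $\chi(g)\in L_yL_{y'}$ by Lemma 2.1(2). So $\chi(g)=s(t(y),t(y'))$, where $t$ is an $F_C$-definable function, $Z$ is the locus of $t(y)$ over $F_C$, and $s$ is a rational function on $Z\times Z$. The variety $Z$ is geometrically integral. Three independent points of $Y$ give the identity
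$$s(t,t')+s(t',t'')=s(t,t'')$$
of rational functions on $Z^3$.

Since $F_C$ is separably closed, $Z(F_C)$ is dense, and we can specialize the first variable to a suitable $t_0\in Z(F_C)$. The function $z(y)=s(t_0,t(y))$ satisfies $z(yg)=z(y)+\chi(g)$ for independent pairs, hence for all pairs. Put $z=z(u)$.

Let $z'$ be an independent conjugate of $z$ over $F_C$, so that $\kappa=z-z'\in k$. Put $L=\operatorname{dcl}(F_Cz)$ and $L'=\operatorname{dcl}(F_Cz')$. Then $LL'=L'(\kappa^{1/p^\infty})$ is relatively perfect over $L'$. By linear disjointness, $L$ is relatively perfect over $F_C$, hence over $M$. So $z\in K_M$. Finally, $\operatorname{Aut}(K/F_C)$ preserves $z+k$, so it fixes $Dz$.

(3) Let $x$ consist of $u$ and a transcendence basis of $C/k_0$. We claim that $x\downarrow_FX$. Otherwise $U(x/Ms\kappa)<U(x/F)$ for some finite tuples $s$ from $X$ and $\kappa$ from $k$.

Choose a countable $M_0\prec M$ with $xs\kappa\downarrow_{M_0}M$, and choose $s'\in M$ realizing $\operatorname{tp}(s/M_0)$. Both $s$ and $s'$ are independent from $x$ over $M_0$, so $s'x\equiv_{M_0}sx$. For a suitable $\kappa'$ from $k$ we get
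$$U(x/F)\le U(x/M_0s'\kappa')=U(x/M_0s\kappa)=U(x/Ms\kappa),$$
a contradiction.

So $\rho(\Gamma_X)$ is a type-definable, hence closed, subgroup of dimension $U(u/FX)=U(u/F)=\dim G$. As $G$ is connected, it equals $G(k)$. ∎

**Proposition 5.2.** *Let $u_i$ be principal over $C_i$ for $i=1,2$, with $C_1\cap C_2=k_0$. Then $u_1\downarrow_Fu_2$.*

*Proof.* Use the notation $Y_i,G_i,\rho_i$ of Lemma 5.1. Let $H$ be generated by the two groups $\operatorname{Aut}(K/F_{C_i})$. By Lemma 2.2, an acl-closed field between $M$ and $F$ is the algebraic closure of $M$ and its intersection with $k$. So $F_{C_1}\cap F_{C_2}=M$, and Lemmas 2.1(4), 2.3 and 5.1(3) give:

**(†)** *If a subgroup $\Delta\le\Gamma$ is normalized by $H$ and contains $\Gamma_X$ for some small $X$, then $\rho_1(\Delta)=G_1(k)$.*

Suppose $u_1$ and $u_2$ are dependent over $F$. Then $(\rho_1,\rho_2)(\Gamma)$ is a proper closed subgroup of $G_1(k)\times G_2(k)$ which projects onto both factors. By Goursat's lemma there are a nontrivial connected algebraic group $\bar G$ over $k$ and constructible surjective homomorphisms $\pi_i:G_i(k)\to\bar G(k)$ with
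$$\pi_1\rho_1=\pi_2\rho_2.$$
Passing to a quotient, we may assume that $\bar G$ is an abelian variety, a semisimple group, $\mathbb G_m$ or $\mathbb G_a$. Composing with a power of Frobenius, we may assume that both $\pi_i$ are morphisms.

*Case 1: $\bar G\ne\mathbb G_a$.* Only countably many subgroups of $G_i(k)$ are kernels of surjections onto groups of these three kinds. Indeed, the largest abelian variety quotient has countably many closed subgroups, the largest semisimple quotient has finitely many closed normal subgroups, and the character group is finitely generated.

So $\ker\pi_i$ has countably many conjugates over the algebraically closed field $C_i$, and is therefore defined over $C_i$. For each $i$ we have
$$\Delta:=\ker(\pi_1\rho_1)=\{\sigma\in\Gamma:\sigma y\in y\cdot\ker\pi_i\text{ for all }y\in Y_i\}.$$
Thus $H$ normalizes $\Delta$. As $\Delta\supseteq\Gamma_{u_1}$ and $\rho_1(\Delta)\subseteq\ker\pi_1$, this contradicts (†).

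*Case 2: $\bar G=\mathbb G_a$.* Additivity is a linear condition on regular functions. So $\pi_i$ is a $k$-linear combination of homomorphisms $G_i\to\mathbb G_a$ defined over $C_i$. By Lemma 5.1(2) there is $z_i\in K_M$ such that $Dz_i$ lies in the $k$-span of $F_{C_i}^I$ and
$$\sigma z_i=z_i+\pi_i\rho_i(\sigma)\qquad(\sigma\in\Gamma).$$
Then $z_1-z_2$ is fixed by $\Gamma$, so it lies in $F$.

Apply Proposition 3.2 with $\Lambda=k$, $\xi=Dz_1$ and $\eta=Dz_2$. We obtain an $H$-invariant space $W\ni Dz_1$ with $W/D(F)$ of countable dimension. Put $P=\{z\in K_M:Dz\in W\}$. This $k$-space is $H$-invariant and contains $z_1$ and $F$. Since $\ker D=k$, the quotient $P/F$ embeds in $W/D(F)$.

The pointwise stabilizer $\Delta$ of $P$ in $\Gamma$ is therefore normalized by $H$, and equals $\Gamma_X$ for a countable $X$. It fixes $z_1$, so $\rho_1(\Delta)\subseteq\ker\pi_1$. This again contradicts (†). ∎

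We now use two general facts. The *first level* of $a$ over $X$ is the set of elements of $\operatorname{acl}^{eq}(Xa)$ which are almost $k$-internal over $X$.

- If $X\subseteq X'$ and $a\downarrow_XX'$, then the first level over $X'$ is the algebraic closure of $X'$ and the first level over $X$ [Ch, Lemma 1.12].
- If $\operatorname{tp}(a/X)$ is $k$-analysable, then any set independent over $X$ from the first level is independent over $X$ from $a$ [PW, §3].

**Theorem 5.3.** *Let $A=\operatorname{acl}(Ma)$ and $B=\operatorname{acl}(Mb)$ be of finite rank and $k$-analysable over $M$, with $A\cap B=M$. Then $A\downarrow_{B_1}B$, where $B_1=F_{B\cap k}$.*

*Proof.* Put $A_1=F_{A\cap k}$. By Lemma 2.2, $A\downarrow_{A_1}F$ and $B\downarrow_{B_1}F$. So it suffices to prove $A\downarrow_FB$.

Let $a'$ and $b'$ generate the first levels of $a$ over $A_1$ and of $b$ over $B_1$. Apply the two facts above over a small $F_0$ with $A_1B_1\subseteq F_0\subseteq F$ and $AB\downarrow_{F_0}F$. They show that it suffices to prove $a'\downarrow_Fb'$.

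An almost internal tuple is interalgebraic with an internal element of its definable closure. By Lemma 2.1(4), we may therefore take $a'$ and $b'$ to be field tuples which are $k$-internal over $A_1$ and $B_1$.

Extend $a'$ to a *fundamental system* $u_1$ [Pi, Ch. 7, §4]. This is a finite tuple of realizations of $\operatorname{tp}(a'/A_1)$ such that every realization lies in $\operatorname{dcl}(A_1u_1k)$. Choose it with $u_1\downarrow_AB$. Likewise extend $b'$ to a fundamental system $u_2$ with $u_2\downarrow_BAu_1$. Then
$$\operatorname{acl}(Au_1)\cap\operatorname{acl}(Bu_2)=\operatorname{acl}(Au_1)\cap B=A\cap B=M.$$
Put $C_1=\operatorname{acl}(A_1u_1)\cap k$ and $C_2=\operatorname{acl}(B_1u_2)\cap k$. Then $C_1\cap C_2=k_0$, and $u_i$ is principal over $C_i$ by Lemma 2.2. Proposition 5.2 gives $u_1\downarrow_Fu_2$. ∎

## 6. Proofs of the main theorems

We use the following result of Chatzidakis [Ch, Proposition 1.16]. It needs only that the sets involved have finite rank; see also [PW].

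> Let $A,B$ be algebraically closed sets of finite rank over $A\cap B$. Suppose that, over $A\cap B$, each is the algebraic closure of the canonical base of the type of the other over it. Then both are analysable over $A\cap B$ in non-locally modular minimal types.

**Proof of Theorems A and B.** The last assertion of Theorem A is Corollary 4.4.

For the CBP, replace $X$ by $\operatorname{acl}^{eq}(Xa)\cap\operatorname{acl}^{eq}(Xc)$. Take an $\aleph_1$-saturated model $M\supseteq X$ with $M\downarrow_Xac$. The canonical base is unchanged, and $\operatorname{acl}^{eq}(Ma)\cap\operatorname{acl}^{eq}(Mc)=M^{eq}$ by [Ch, 1.1(3)]. It suffices to show that $c\in\operatorname{acl}^{eq}(Mk)$.

The element $c$ is algebraic over $M$ and finitely many realizations of $\operatorname{tp}(a/M)$. By Lemma 2.1(4) we may work with the fields
$$B=\operatorname{acl}(Mc),\qquad A=\operatorname{acl}\bigl(M,\operatorname{Cb}(B/\operatorname{acl}(Ma))\bigr).$$
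They satisfy the hypotheses of Chatzidakis's result [Ch, Lemma 1.10].

Each minimal type needed in their analysis is nonorthogonal to an extension of $\operatorname{tp}(AB/M)$. In Theorem A it is therefore interalgebraic, over a model, with a thin type, and so is nonorthogonal to $k$ by Corollary 4.4. In Theorem B it is nonorthogonal to $k$ by the Hrushovski–Delon dichotomy.

So $A$ and $B$ are $k$-analysable over $M$. Theorem 5.3 gives $A\downarrow_{B_1}B$. Since $B$ is the algebraic closure of $M$ and $\operatorname{Cb}(A/B)$, we get $B=B_1\subseteq\operatorname{acl}(Mk)$. ∎

**Proof of Theorem C.** (1) For field tuples this follows from Lemma 2.1(1) and Proposition 4.3. It remains to show that an imaginary $i$ with $U(i/M)=1$ is interalgebraic with a field element.

Suppose instead that $\operatorname{acl}^{eq}(Mi)\cap K=M$. Take a field tuple $b$ with $i\in\operatorname{dcl}^{eq}(b)$, put $L=\operatorname{acl}(Mb)$, and take a model $N$ containing $M$ and $i$ with $L\downarrow_{Mi}N$. The ideal of $L$ over $N$ is defined over $M$, so $L$ and $N$ are linearly disjoint over $M$.

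Let $L'\equiv_ML$ with $L'\downarrow_MN$. The type of $L'$ over $N$ is finitely satisfiable in $M$. Hence $L'$ and $N$ are linearly disjoint over $M$, and a $p$-basis of $N$ over $M$ stays $p$-independent over $L'K^p$. So $L'N$ is closed. The differential field $LN$ is isomorphic to it over $N$, so it is closed too, and $L\equiv_NL'$. Thus $b\downarrow_Mi$, a contradiction.

(2) Let $a\notin M$ be a field tuple with $\operatorname{acl}(Ma)$ relatively perfect over $M$. We show that $\operatorname{tp}(a/M)$ does not have ordinal Morley rank.

Let $y_Q$ be the tuple of $Q$-th roots of the nonzero $Q$-components of $a$, and let $Z_Q$ be its locus over $M$. We have $y_Q\in M(y_{pQ}^p)$. So the fields $M(y_Q)$ increase and their union is relatively perfect over $M$. The derivation on this union is determined by its restriction to $M$. Hence the varieties $Z_Q$ determine $\operatorname{tp}(a/M)$.

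By compactness, each formula in this type defines a set containing a definable injective image of $Z(K)$, for some nonempty open subset $Z$ of some $Z_Q$. The variety $Z$ is geometrically integral of positive dimension, so an open subset of it is étale over an affine space. Thus $Z(K)$ maps definably onto a cofinite subset of $K$, which does not have ordinal Morley rank.

By (1), every minimal type of ordinal Morley rank is therefore locally modular. A type of finite Morley rank is analysable in such types, so it is one-based [Ch, 1.4]. ∎

We end with two consequences. The first is the statement that the Pillay–Ziegler approach to function field Mordell–Lang requires. It applies to $p^\infty\mathcal A(K)$ for every semiabelian variety $\mathcal A$ over a model of $\mathrm{SCF}_{p,e}$ with $e<\infty$, since the types in this group are thin [Hr]. The deduction is the one in [PZ].

**Corollary 6.1.** *Let $G$ be a commutative group, type-definable over $M$, whose types are thin. Every type in $G$ over $M$ with finite stabilizer is almost $k$-internal.*

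*Proof.* Let $x$ realize the type, and let $g\in G$ be generic over $Mx$. The canonical base of $\operatorname{stp}(x+g/Mg)$ is interalgebraic with $g$ over $M$. By Theorem A, $g$ is almost $k$-internal over $M$ and $x+g$, and hence so is $x$. Finally $x\downarrow_Mx+g$. ∎

**Remark 6.2 (free operators).** Let $\mathsf B$ be a finite local algebra over a perfect field of characteristic $p$, with that field as residue field. Suppose $b^p=0$ for all $b$ in its maximal ideal $\mathfrak m$. This is the companionable local case of [BHKK], and the untwisted case of [GK]. A $\mathsf B$-operator on $K$ is a $\mathsf B$-algebra automorphism of $K\otimes\mathsf B$ congruent to the identity modulo $\mathfrak m$.

Choose a basis $b_1,\dots,b_d$ of $\mathfrak m$ adapted to a composition series of ideals. For a derivation $\delta$, the truncated exponential $\exp(b_i\delta)=\sum_{j<p}b_i^j\delta^j/j!$ is such an automorphism. By induction along the series, every $\mathsf B$-operator is uniquely a product $\exp(b_1\delta_1)\cdots\exp(b_d\delta_d)$. The $\delta_i$ and the components of the operator are given by terms in each other. So the model companion is $\mathrm{DCF}_p^d$ with the base field named, and Theorem A applies to it.
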